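\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\usepackage[amsmath,thmmarks]{ntheorem}
\theoremstyle{change}
\theoremseparator{.}
\theorembodyfont{\normalfont\slshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{nonumberplain}
\theoremsymbol{\ensuremath{\scriptstyle\blacksquare}}
\newtheorem{proof}{Proof}
\numberwithin{equation}{section}
\newcommand\C{{\mathbb C}}
\newcommand\E{{\mathbb E}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\CA{{\mathcal A}}
\newcommand\CD{{\mathcal D}}
\newcommand\CF{{\mathcal F}}
\newcommand\CS{{\mathcal S}}
\newcommand\CT{{\mathcal T}}
\newcommand\sE{{\sf E}}
\newcommand\GUE{{\sf GUE}}
\newcommand\rd{{\rm d}}
\newcommand\ri{{\rm i}}
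\newcommand\eps{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp Asymptotic Expansions for\\ Polynomials in GUE Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_n$ be an arbitrary selfadjoint polynomial, with matrix
coefficients, in independent $n\times n$ GUE matrices. We determine how
much smoothness of $g$ is needed for the expansion
\[
\E\{\tr g(P_n)\}=\sum_{j=0}^{k-1}\frac{\alpha_j(g)}{n^{2j}}
+O\big(\|g\|\,n^{-2k}\big).
\]
With the norm of the Sobolev space $H^s$, it holds for all polynomials if
and only if $s>3k-1$. With the norm of the H\"older space $C^s$ and
$k\ge2$, it holds for all polynomials if and only if $s>3k-\frac32$. For a
single GUE matrix the second statement is also true when $k=1$. These
results come from an expansion of the Cauchy transform at $x+\ri\eta$ in
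powers of $(n\eta\sqrt\kappa)^{-2}$, where $\kappa$ is the distance to a
finite set. No stability hypothesis is imposed on the polynomial.
\end{abstract}

\section{Introduction}

Let $X_1^{(n)},\dots,X_r^{(n)}$ be independent $\GUE(n,\frac1n)$ matrices,
let $P$ be a selfadjoint polynomial in $r$ non-commuting variables with
coefficients in $M_{d_0}(\C)$, and put
$P_n=P(X_1^{(n)},\dots,X_r^{(n)})$. We write $\tr$ for normalized traces
and $\Tr$ for un-normalized ones. Voiculescu \cite{vo1} proved that the
mean values $\E\{\tr g(P_n)\}$ converge as $n\to\infty$, and Haagerup and
Thorbj{\o}rnsen \cite{ht1} deduced the convergence of $\|P_n\|$ from an
$O(n^{-2})$ bound on the error for smooth $g$.

It is now known that there are compactly supported distributions
$\alpha_0,\alpha_1,\dots$, depending on $P$, such that
\begin{equation}\label{known}
\E\{\tr g(P_n)\}=\sum_{j=0}^{k-1}\frac{\alpha_j(g)}{n^{2j}}+O(n^{-2k}),
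\qquad(g\in C_b^\infty(\R),\ k\in\N).
\end{equation}
For a single matrix this is due to Ercolani and McLaughlin \cite{em}.
Haagerup and Thorbj{\o}rnsen \cite{ht2} gave a proof based on a
differential equation for the GUE density, and they computed the
$\alpha_j$. Their argument consumes three derivatives of $g$ for each
factor $n^{-2}$. Parraud \cite{pa} proved \eqref{known} for general
polynomials, also allowing deterministic matrices, using $4k+2$
derivatives. Chen, Garza-Vargas and van Handel \cite[Theorem~4.1]{cgh}
obtained it for matrix coefficients using $4k+1$ derivatives, and they
conjectured that the rate of three derivatives per order in \cite{ht2}
persists for all polynomials. Collins and Nagatsu \cite{cn} have since
treated products of traces.

In this paper we find the exact number of derivatives. Let
$\|\cdot\|_{s,p}$ be the norm of the Sobolev space $W^{s,p}(\R)$, so that
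$W^{s,2}=H^s$, and $W^{s,\infty}$ is the H\"older space $C^s$. For
$\theta\ge1$ consider the inequality
\begin{equation}\label{main}
\Big|\E\{\tr g(P_n)\}-\sum_{0\le2j<\theta}\frac{\alpha_j(g)}{n^{2j}}\Big|
\le\frac{C}{n^{\theta}}\|g\|_{s,p},\qquad(n\in\N,\ g\in W^{s,p}(\R)).
\end{equation}
Our main result (Theorem~\ref{thm main}) is that \eqref{main} holds for
every $P$, provided that
\begin{equation}\label{range}
s>\max\Big\{\theta,\ \frac32(\theta-1)+\frac1p\Big\}.
\end{equation}
The second number in the maximum cannot be lowered, even for a single GUE
matrix (Proposition~\ref{sharp}). Thus \eqref{range} is optimal whenever
$\theta\ge3-\frac2p$. In particular, the remainder $O(n^{-2k})$ is valid
for all $P$
\begin{align*}
&\text{in $H^s$ if and only if $s>3k-1$},&&(k\ge1),\\
&\text{in $C^s$ if and only if $s>3k-\tfrac32$},&&(k\ge2).
\end{align*}
In the setting of \cite{ht2}, that of one GUE matrix, the H\"older
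threshold is $\frac32(\theta-1)$ for every $\theta\ge1$
(Proposition~\ref{single}). For general $P$ we do not determine the
threshold when $\theta<3-\frac2p$. For example, the H\"older threshold for
the remainder $O(n^{-2})$ is only shown to lie in $[\frac32,2]$.

To reach \eqref{range} one has to expand at scales far below the edge scale
$n^{-2/3}$. Put $g_z(x)=(z-x)^{-1}$ and $G_n(z)=\E\{\tr g_z(P_n)\}$. We
show that there is a finite set $\Sigma\subseteq\R$ such that, with
$\eta=\im z\in(0,1]$, $\kappa=\min\{1,{\rm dist}(z,\Sigma)\}$ and $\re z$
bounded,
\begin{equation}\label{local}
\Big|G_n(z)-\sum_{0\le2j<\theta}\frac{\alpha_j(g_z)}{n^{2j}}\Big|
\le C\Big(\frac n\eta\Big)^{\eps}
\frac{\sqrt\kappa}{(n\eta\sqrt\kappa)^{\theta}}
\end{equation}
for all $\theta\ge1$ and $\eps>0$ (Theorem~\ref{thm local}). For one GUE
matrix, $n\eta\sqrt\kappa$ is the order of the number of eigenvalues in a
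window of length $\eta$ inside the spectrum, at distance $\kappa$ from an
edge. So in this respect no singularity of the limiting spectrum of any
polynomial is worse than a square root edge. For comparison, the local law
of Erd\H os, Kr\"uger and Nemish \cite{ekn} treats the leading term in the
bulk, under boundedness and stability hypotheses on the Dyson equation.
Edges of quadratic polynomials are treated in \cite{fkn}, and expansions in
powers of $(n\eta)^{-1}$ for a single matrix appear in \cite{ek}.

Several of our tools are borrowed. We use the linearization trick
\cite{ht1,an}, a Fock space factorization going back to Lehner \cite{le},
and the balanced polar decomposition of Ajanki, Alt, Erd\H os and Kr\"uger
\cite{ajek,aek}. Algebraicity of the limiting Cauchy transform is due to
Shlyakhtenko and Skoufranis \cite{ss}. Section~\ref{sec pencil} follows the
method of characteristics for matrix Brownian motion, and
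Lemma~\ref{apriori} adapts the random characteristics of von Soosten and
Warzel \cite{sw}. The main new ingredient is Proposition~\ref{key}, which
takes the place of a stability hypothesis.

\section{Auxiliary results on the Dyson equation}\label{sec dyson}

This section is deterministic. Fix selfadjoint matrices $a_1,\dots,a_r$ in
$M_d=M_d(\C)$, and put $\CS(A)=\sum_ia_iAa_i$ and
$\HH=\{b\in M_d\mid\im b>0\}$. Let $\ell_1,\dots,\ell_r$ be the creation
operators on the full Fock space over $\C^r$, let $\tau$ be the state given
by the vacuum vector $\Omega$, and put $\sE={\rm id}\otimes\tau$. We
identify $A$ in $M_d$ with $A\otimes1$. For $v$ in $[0,1]$ we define,
whenever the inverse exists,
\[
R_v(b)=\Big(b-\sqrt v\sum_ia_i\otimes(\ell_i+\ell_i^*)\Big)^{-1},
\qquad m_v(b)=\sE R_v(b).
\]
If $y=\im b>0$, then $R=R_v(b)$ satisfies
\begin{equation}\label{ward}
R^*yR=RyR^*=-\im R,\qquad\|y^{1/2}Ry^{1/2}\|\le1.
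\end{equation}
Below, $c$ and $C$ are positive constants depending only on the data
declared fixed. Inner products are linear in the second variable, and
$\|\cdot\|_2$ is the Hilbert--Schmidt norm on $M_d$.

\begin{lemma}\label{subord}
Suppose that $R_v(b)$ exists. Then $m=m_v(b)$ is invertible, and
\[
b=F_v(m):=m^{-1}+v\CS(m).
\]
If $0\le v'\le v$ and $b'=F_{v'}(m)$, then $R_{v'}(b')$ exists,
$\|R_{v'}(b')\|\le\|R_v(b)\|$, and $m_{v'}(b')=m$.
\end{lemma}

\begin{proof}
For $b$ in $\HH$ this is known. The equation is in \cite{le,ht1}, and by
subordination \cite{vo2}, $R_{v'}(b')$ can be realized as a conditional
expectation of $R_v(b)$. In general, put
$\hat A=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$, apply
the known case to the matrices $\hat a_i$ and the point $\hat b+\ri\eps$,
and let $\eps\to0$. The norm bound keeps the limit invertible.
\end{proof}

When $m=m_1(b)$ exists, we write
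\[
b_v=F_v(m),\qquad\CT_b(A)=m\CS(A)m,\qquad\chi(b,t)=\det(1+t-\CT_b).
\]
Differentiating $F_v\circ m_v={\rm id}$ at $b_v$ shows that $1-v\CT_b$ is
invertible for $0\le v\le1$. Hence
\begin{equation}\label{slit}
\text{$1-\CT_b$ has no eigenvalue in $(-\infty,0]$.}
\end{equation}

Now let $b\in\HH$, and put $\rho=-\im m>0$. The matrix
$N=\rho^{-1/2}m\rho^{-1/2}$ has imaginary part $-1$, so it is normal.
Following \cite{ajek,aek}, we put
\[
u=N|N|^{-1},\quad\gamma=|N|^{1/2}\rho^{1/2},\quad f=-\im u,\quad
\tilde a_i=\gamma a_i\gamma^*,\quad\CF(A)=\sum_i\tilde a_iA\tilde a_i.
\]
Then $u$ is unitary, $f>0$ commutes with $u$, $m=\gamma^*u\gamma$, and
$\gamma b_v\gamma^*=u^*+v\CF(u)$. Taking imaginary parts at $v=1$ gives
$\CF(f)\le f$. The map $\CF$ is positive, and it is selfadjoint for the
Hilbert--Schmidt inner product. It is therefore a contraction for
$\|\cdot\|_2$. So is the map $\CA(A)=u\CF(A)u$, which is similar to
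$\CT_b$. In particular $\|\tilde a_i\|\le d^{1/4}$, and the eigenvalues of
$\CT_b$ lie in the closed unit disc.

Put $L=\sum_i\tilde a_i\otimes\ell_i$, $V=uL$ and $W=u^*L$. Since
$L^*AL=\CF(A)$, we have
\begin{equation}\label{power}
V^*fV=W^*fW\le f,\qquad\|V^j\|,\|W^j\|\le d^{1/4},\qquad(j\in\N).
\end{equation}

\begin{definition}
For $b$ in $\HH$ we put $\Theta=(\gamma^*\gamma)^{-1}$ and
\[
\beta(b)=\inf_{\|\xi\|=1}\big(\|\xi-V\xi\|+\langle\xi,f\xi\rangle\big).
\]
\end{definition}

Note that $\gamma\im(m^{-1})\gamma^*=f$ and
$\gamma\rho^{-1}\gamma^*=f^{-1}$. Thus $\Theta$ is the matrix geometric
mean of $\im(m^{-1})$ and $\rho^{-1}$.

\begin{lemma}\label{free bound}
For $b$ in $\HH$, $0\le v<1$ and $R=R_v(b_v)$ we have
\[
\|\Theta^{1/2}R\,\Theta^{1/2}\|\le\frac{C}{(1-v)\beta(b)},\qquad
\CS\sE[R^*\Theta R+R\Theta R^*]\le\frac{C}{1-v}\Theta.
\]
\end{lemma}

\begin{proof}
The operator $\tilde R=(\gamma^*)^{-1}R\gamma^{-1}$ is the inverse of
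\[
K=u^*+v\CF(u)-\sqrt v(L+L^*)=(1-\sqrt vW^*)u^*(1-\sqrt vV).
\]
By \eqref{power}, the two outer factors have inverses of norm at most
$C/(1-v)$. For a unit vector $\xi$ it follows that
\[
\|\xi-V\xi\|\le\|\xi-\sqrt vV\xi\|+C(1-v)\le C\|\xi-\sqrt vV\xi\|
\le\frac{C\|K\xi\|}{1-v}.
\]
Also $\im K\ge(1-v)f$, so $(1-v)\langle\xi,f\xi\rangle\le\|K\xi\|$. This
proves the first bound. On $\C^d\otimes\Omega$ the operator $\tilde R$
equals $\sum_jv^{j/2}V^ju$, and these terms have orthogonal ranges. Hence
$\sE[\tilde R^*\tilde R]\le C/(1-v)$, and likewise for
$\tilde R\tilde R^*$. Applying $\CF$ gives the second bound.
\end{proof}

We next show that a small value of $\beta(b)$ can be detected by a scalar
holomorphic function.

\begin{lemma}\label{detect}
Let $b\in\HH$, and suppose that $\beta=\beta(b)\le c$. There are a matrix
$y_0$ with $0\le y_0\le1$ and a unit vector $\xi$ with the following
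properties. For $t>0$ put $v=1/(1+t)$,
$u_\zeta=(\gamma^*)^{-1}m_v(b_v+\zeta y_0)\gamma^{-1}$, and
\[
\varphi_t(\zeta)=\langle\xi,(u_\zeta^{-1}-u_\zeta)\xi\rangle,\qquad
w(t)=\frac{\varphi_t'(0)}{1+t}.
\]
\begin{itemize}
\item[(i)] $\im\varphi_t(\zeta)\ge0$ if $b_v+\zeta y_0\in\HH$, and
$\im\varphi_t(0)\le4\beta$.
\item[(ii)] $\chi(b,t)w(t)$ is a polynomial in $t$ of degree less than
$d^2$.
\item[(iii)] $|w(t)|\le C/t$ for all $t>0$, and $|w(C\beta)|\ge c/\beta$.
\end{itemize}
Consequently, for every $b$ and every $\eta$ in $(0,1]$,
\begin{equation}\label{easy}
\im b\ge\eta\quad\Longrightarrow\quad\beta(b)\ge c\sqrt\eta.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\xi$ with $\|\xi-V\xi\|+\langle\xi,f\xi\rangle\le2\beta$. Put
$c_0=(1+2\sum_i\|a_i\|)^{-1}$, let $\Pi$ be the spectral projection of
$\gamma\gamma^*$ for $[c_0,\infty)$, and define $y_0$ by
$\gamma y_0\gamma^*=c_0\Pi$. Then $0\le y_0\le1$, and (i) is immediate.

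For vectors $\xi_1,\xi_2$ define $[\xi_1,\xi_2]$ in $M_d$ by
$\Tr(A[\xi_1,\xi_2])=\langle\xi_2,A\xi_1\rangle$. Then
$\|[\xi_1,\xi_2]\|_2\le\|\xi_1\|\|\xi_2\|$ and
$[L\xi_1,L\xi_2]=\CF([\xi_1,\xi_2])$. Put $\varrho=[\xi,\xi]$. By
differentiating
$u_\zeta^{-1}+v\CF(u_\zeta)=\gamma b_v\gamma^*+\zeta c_0\Pi$ we obtain
\begin{equation}\label{w}
w(t)=c_0\Tr\big(\Pi\,(1+t-\CA)^{-1}(\varrho+u\varrho u)\big).
\end{equation}
This gives (ii) and the upper bound in (iii).

For the lower bound, put $\varrho_j=[V^j\xi,V^j\xi]$ and
$D_j=\CA^j\varrho-\varrho_j$, and note that
$\CA^j\varrho=[V^j\xi,W^j\xi]$. By \eqref{power},
\[
\|\varrho_j-\varrho\|_2\le Cj\beta,\qquad
\|\varrho_jf^{1/2}\|_2+\|D_jf^{1/2}\|_2\le C\sqrt\beta.
\]
Since $\CA\varrho_j=\varrho_{j+1}u^2$ and $u^2-1=-2\ri fu$, we have
$\CA D_j=D_{j+1}+2\ri\varrho_{j+1}fu$. As $\CA$ is a contraction,
\[
\|D_{j+1}\|_2^2\le\|D_j\|_2^2
+4\|D_{j+1}f^{1/2}\|_2\|\varrho_{j+1}f^{1/2}\|_2\le\|D_j\|_2^2+C\beta.
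\]
Hence $\|\CA^j\varrho-\varrho\|_2\le C(j\beta)^{1/2}$. Contractivity also
gives
$\|\CA^{*j}\varrho-\varrho\|_2^2\le2\|\CA^j\varrho-\varrho\|_2$, and we
have $\CA^j(u\varrho u)=u(\CA^{*j}\varrho)^*u$. Moreover $u\varrho u$
differs by $O(\sqrt\beta)$ from $u^*\varrho_1u=[L\xi,L\xi]$. Expanding
\eqref{w} as a geometric series, we find for $t\ge\beta$ that
\[
tw(t)=c_0\big(\|\Pi\xi\|^2+\|\Pi L\xi\|^2\big)
+O\big((\beta/t)^{1/4}+\sqrt\beta\big).
\]
Since $\|(1-\Pi)L(1-\Pi)\|\le c_0\sum_i\|a_i\|\le\frac12$, we have
\[
1-2\beta\le\|L\xi\|\le\|\Pi L\xi\|+C\|\Pi\xi\|+\tfrac12.
\]
So the main term is bounded below, and (iii) follows.

If $\im b\ge\eta$, then $\im\varphi_t\ge0$ on the half-plane
$\im\zeta>-\eta$, and the Schwarz--Pick lemma gives
$|\varphi_t'(0)|\le4\beta/\eta$. Together with (iii) this proves
\eqref{easy}.
\end{proof}

We now choose the $a_i$ by linearizing $P$ (cf.\ \cite{an}). One can write
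$\frac12P=A_1^*U^{-1}A_2$, where $A_1,A_2$ are constant matrices and $U$ is
a triangular matrix of polynomials of degree at most one, with ones on the
diagonal. Define $a_0,\dots,a_r$ and a projection $e$ of rank $d_0$ by
\[
\begin{pmatrix}z&A_2^*&A_1^*\\A_2&0&U\\A_1&U^*&0\end{pmatrix}
=b(z)-\sum_ia_i\otimes X_i,\qquad b(z)=ze-a_0.
\]
The Schur complement of the lower right block is $z-P(X)$, and $U^{-1}$ is
a polynomial. So for bounded selfadjoint $X_i$ and $\im z>0$ this matrix is
invertible, the $e$-corner of its inverse is $(z-P(X))^{-1}$, and
\begin{equation}\label{lin}
\Big\|\Big(b(z)-\sum_ia_i\otimes X_i\Big)^{-1}\Big\|
\le C\big(1+\max_i\|X_i\|\big)^C\Big(1+\frac1{\im z}\Big).
\end{equation}
The function $m(z)=m_1(b(z))$ solves the polynomial system
$(b(z)-\CS(m))m=1$, whose Jacobian in $m$ is invertible by \eqref{slit}.
Hence $m(z)$ is algebraic, and the following set is finite.

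\begin{definition}\label{def sigma}
Let $\Sigma$ be the set of real $x_0$ such that $\|m(z)\|\to\infty$ or
$\chi(b(z),0)\to0$ as $z\to x_0$ in the upper half-plane. Put
$\kappa(z)=\min\{1,{\rm dist}(z,\Sigma)\}$.
\end{definition}

\begin{proposition}\label{key}
For every compact interval $I$ there is $c>0$ such that
\[
\beta(b(x)+\ri y)\ge c\sqrt{\kappa(x)}
\]
for all $x$ in $I$ and all matrices $y>0$ with $\|y\|\le c\kappa(x)$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of points $b=b(x)+\ri y$ such that, with
$\kappa=\kappa(x)$ and $\beta=\beta(b)$,
\[
x\to x_0,\qquad\|y\|/\kappa\to0,\qquad\beta^2/\kappa\to0.
\]
We suppress the index and pass to subsequences freely. We shall construct a
rational function which is real on $(0,\infty)$, has a pole, and has all
its poles strictly on one side of the real axis. No such function exists.

{\sf Step I: The rational function.} Take $w$ from Lemma~\ref{detect}, and
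let $t_*$ maximize $t^{1/2}|w(t)|$ on $(0,\infty)$. By
Lemma~\ref{detect}(iii),
\begin{equation}\label{tstar}
t_*\le C\beta,\qquad|w(t_*)|\ge c/\beta.
\end{equation}
The rational functions $\lambda\mapsto w(\lambda t_*)/|w(t_*)|$ have
bounded degree and no poles in $\re\lambda>0$, and they are bounded by
$\lambda^{-1/2}$ on $(0,\infty)$. Normalizing the denominators and
extracting convergent coefficients, we may assume that they converge
locally uniformly on $(0,\infty)$ to a rational function $w_\infty$. It
satisfies $|w_\infty(1)|=1$ and $|w_\infty(\lambda)|\le\lambda^{-1/2}$. So
$w_\infty$ has a pole in $\C$, and it has none at $0$. Each pole is a limit
of zeros of $\lambda\mapsto\chi(b,\lambda t_*)$.

In particular $\chi(b,\cdot)$ has a zero tending to $0$. This forces
$x_0\in\Sigma$. Indeed, otherwise $F_1$ is locally invertible at
$m(x_0+\ri0)$. Its local inverse agrees with $m_1$ near $b(x_0+\ri\eta)$
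for small $\eta>0$, and hence at all points of $\HH$ near $b(x_0)$. Then
$\chi(b,\cdot)$ converges to a polynomial which does not vanish at $0$.

{\sf Step II: Puiseux series.} We may assume that $x=x_0\pm\kappa$ with a
fixed sign. Write $z=x_0\pm\sigma^q$, so that the upper half-plane
corresponds to $0<\pm\arg\sigma<\pi/q$. For a suitable integer $q\ge2$, the
function $m(z)$ is meromorphic at $\sigma=0$, and the eigenvalues of
$1-\CT_{b(z)}$ are holomorphic functions
\[
\nu_j(\sigma)=c_j\sigma^{l_j}(1+O(\sigma)),\qquad
(c_j\ne0,\ l_j\ge0,\ 1\le j\le d^2).
\]
On the sector we have $\re\nu_j\ge0$, while the argument of
$c_j\sigma^{l_j}$ turns through the angle $\pm\pi l_j/q$. Therefore
\begin{equation}\label{side}
\re c_j\ge0\ \text{ for all $j$},\qquad
\pm\im c_j<0\ \text{ if $l_j>q/2$}.
\end{equation}

{\sf Step III: Continuation to balls of radius $c\kappa$.} Fix $l$ in $\N$
and $\lambda$ in $\C\setminus\{0,-c_1,\dots,-c_{d^2}\}$, and put
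$t=\lambda\sigma^l$ and $v=1/(1+t)$. For small $\sigma\ne0$ the maps $F_1$
and $F_v$ are locally invertible at $m(z)$. Using these local inverses,
define germs at $\delta=\delta'=0$ in $M_d$ by
\[
m^\delta=F_1^{-1}(b(z)+\delta),\qquad
M(\delta,\delta')=F_v^{-1}(F_v(m^\delta)+\delta'),\qquad
\Lambda(\delta)=\log\frac{\chi^\delta(t)}{\chi^0(t)},
\]
where $\chi^\delta(t)=\det(1+t-m^\delta\CS(\cdot)m^\delta)$. We claim that,
with constants depending on $l$ and $\lambda$,
\begin{equation}\label{claim}
\text{$\sigma^qM$ and $\Lambda$ are holomorphic and bounded by $C$ for
$\|\delta\|,\|\delta'\|<c|\sigma|^q$.}
\end{equation}

Suppose first that $z-x_0\in\ri(0,\infty)$, with $\sigma$ on the
corresponding ray of the sector, and that $\lambda$ lies on the half-line
for which $t>0$. Then $m^\delta=m_1(b(z)+\delta)$ and
$M=m_v(F_v(m^\delta)+\delta')$. The claim for $M$ follows from \eqref{lin}
and Lemma~\ref{subord}. By \eqref{slit} we have $|\im\Lambda|\le2\pi d^2$,
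so the claim for $\Lambda$ follows from the Borel--Carath\'eodory
inequality.

In general, let $J$ be a Taylor coefficient of order $k$ of $\sigma^qM$ or
of $\Lambda$. It is a polynomial in $\sigma$, $t$, $v$, the entries of
$m(z)^{\pm1}$, $1/\chi^0(0)$ and $1/\chi^0(t)$. Since
$\chi^0(t)=\prod_j(\lambda\sigma^l+\nu_j)$, it is meromorphic in $\sigma$
on a disc $|\sigma|\le\sigma_0$ independent of $k$, with no pole except
$0$. Its Laurent coefficients are rational in $\lambda$, with poles among
$0,-c_1,\dots,-c_{d^2}$. By the case just treated, the principal part of
$\sigma^{qk}J$ vanishes for infinitely many $\lambda$. It thus vanishes for
all admissible $\lambda$. On the circle $|\sigma|=\sigma_0$ we have
$|\sigma^{qk}J|\le C^{k+1}$, by the inverse function theorem and
compactness. The maximum principle extends this bound to the disc, which
proves \eqref{claim}.

From now on $\sigma=\kappa^{1/q}$, so that $z=x$. By \eqref{side}, every
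$\lambda>0$ is admissible. As in Step~I, the identity theorem gives
$m^{\ri y}=m_1(b)$. It then gives
$M(\ri y,\zeta y_0)=m_v(b_v+\zeta y_0)$ for $|\zeta|<c\kappa$ and
$\im\zeta\ge0$.

{\sf Step IV: The poles of $w_\infty$.} By \eqref{claim},
$\Lambda(\ri y)\to0$. Hence, for every $l$ in $\N$,
\[
\sigma^{-\sum_j\min\{l,l_j\}}\chi(b,\lambda\sigma^l)\longrightarrow
\prod_{l_j>l}\lambda\prod_{l_j=l}(\lambda+c_j)\prod_{l_j<l}c_j.
\]
This holds for all $\lambda>0$, and therefore coefficientwise. By Hurwitz's
theorem, the zeros of $\chi(b,\cdot)$ of size $O(\sigma)$ can be labelled
by the indices $j$ with $l_j\ge1$, in such a way that they are asymptotic
to $-c_j\sigma^{l_j}$. By Step~I, $t_*$ is comparable to the modulus of
one of them. So we may assume that $t_*/\sigma^l\to\lambda_*\in(0,\infty)$
for some $l$, and \eqref{tstar} implies that $l>q/2$. Every pole of
$w_\infty$ is then of the form $-c_j/\lambda_*$ with $l_j=l$. By
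\eqref{side}, these points lie strictly on one side of the real axis.

{\sf Step V: Reality of $w_\infty$.} Let $\lambda>0$ satisfy
$w_\infty(\lambda/\lambda_*)\ne0$, and put $t=\lambda\sigma^l$. By
Step~III, $\varphi_t$ extends holomorphically to $|\zeta|<c\kappa$. It is a
non-constant affine function of $(\zeta,M)$, where $M=M(\ri y,\zeta y_0)$
solves the $d^2$ quadratic equations $(b_v+\zeta y_0-v\CS(M))M=1$. Their
Jacobian in $M$ is invertible, because
$F_v(M(\ri y,\delta'))=b_v+\delta'$. Hence each solution of
$\varphi_t(\zeta)={\rm const}$ gives an isolated solution of a polynomial
system, and by B\'ezout's theorem $\varphi_t$ is at most $N$-valent, with
$N=2^{d^2}$.

Cartwright's theorem \cite[Chapter~2]{ha} states that an $N$-valent
holomorphic function $\psi$ on the unit disc satisfies
$|\psi(\zeta)|\le C_N(1-|\zeta|)^{-2N}\max_{j\le N}|\psi^{(j)}(0)|$. We
apply it to $\psi(\zeta)=(\varphi_t(c\kappa\zeta)-\varphi_t(0))/\mu$, where
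$\mu>0$ is chosen to make this maximum equal to $1$. A subsequence
converges to a non-constant function $\psi_\infty$ with $\psi_\infty(0)=0$.
By \eqref{tstar}, $\mu\ge c\kappa|\varphi_t'(0)|\ge c\kappa/\beta$. So
Lemma~\ref{detect}(i) gives $\im\psi\ge-C\beta^2/\kappa$ on the upper
half-disc, and thus $\im\psi_\infty\ge0$ there. Inspection of the leading
Taylor term shows that $\psi_\infty'(0)>0$. Hence $\arg w(t)\to0$, and
$w_\infty(\lambda/\lambda_*)>0$. Therefore $w_\infty$ is real on
$(0,\infty)$, and we have reached the contradiction.
\end{proof}

\section{Asymptotic expansion for linear pencils}\label{sec pencil}

We now turn lower bounds on $\beta$ into expansions. Let $X_i(v)$ be
independent Hermitian Brownian motions with $X_i(v)\sim\GUE(n,\frac vn)$,
and put
\[
H_v=\sum_ia_i\otimes X_i(v),\qquad R^n_v(b)=(b-H_v)^{-1},\qquad
m^n_v(b)=({\rm id}\otimes\tr)R^n_v(b).
\]
An event has \emph{high probability} if its probability is $1-O(n^{-D})$
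for every $D$. We write $Z\prec1$ if $|Z|\le n^\eps$ with high probability
for every $\eps>0$. Such bounds are uniform in deterministic parameters.
With $Q(A)=\Tr(A\CS(A))$ and $m=m_v(b)$, define
\[
\Phi_v(b)=\Tr\log(m^{-1})+\tfrac v2Q(m),\qquad
\Delta_v(b)=\Tr\log(b-H_v)-n\Phi_v(b).
\]
We use the principal logarithm. The real part and the derivatives of
$\Delta_v$ make sense wherever both resolvents exist. The equation
$b=F_v(m)$ gives $\nabla\Phi_v=m$ and $\partial_v\Phi_v=-\frac12Q(m)$,
where gradients refer to the pairing $\Tr(AA')$. Hence $\Delta_0=0$ and
$\nabla\Delta_v=n(m^n_v-m_v)$, and It\^o's formula reads
\begin{equation}\label{ito}
\rd\Delta_v(b)=-\sum_i\Tr\big(K_i\,\rd X_i\big)
-\tfrac12\Tr\big(\nabla\Delta_v\,\CS(m^n_v+m_v)\big)\rd v,
\end{equation}
where $K_i=(\Tr\otimes{\rm id})(R^n_va_i)$. For any $Y>0$ in $M_d$ we may
replace $R^n_va_i$ by $Y^{1/2}R^n_va_iY^{-1/2}$ in this partial trace. By
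the Cauchy--Schwarz inequality,
\begin{equation}\label{qv}
\sum_i\tr(K_i^*K_i)\le
d\Tr\big(Y^{-1}\CS({\rm id}\otimes\tr)[R^{n*}_vYR^n_v]\big).
\end{equation}
The same holds for the free resolvent, with $\tau$ in place of $\tr$. We
shall also use that a completely positive map $\mathcal E$ satisfies
\begin{equation}\label{cs}
\|\mathcal E(Z_1AZ_2)\|\le\|A\|\,\|\mathcal E(Z_1Z_1^*)\|^{1/2}
\|\mathcal E(Z_2^*Z_2)\|^{1/2}.
\end{equation}

\begin{lemma}\label{apriori}
Fix $D>0$, and let $\|b\|\le n^D$ and $0\le v\le1$.
\begin{itemize}
\item[(i)] If $\im b\ge n^{-D}$, then $\Delta_v(b)\prec1$.
\item[(ii)] If $\|R_v(b)\|\le n^D$, then
$1_{\{\|R^n_v(b)\|\le n^D\}}\re\Delta_v(b)\prec1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the random differential equation
$\dot B_t=\frac12\CS(m^n_t(B_t)+m_t(B_t))$ in $\HH$. The matrix
$y_t=\im B_t$ decreases, and we put
$\omega_t=-\frac{\rd}{\rd t}\log\det y_t=-\Tr(y_t^{-1}\dot y_t)$. Start
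from a deterministic point of
\[
\mathcal K=\{B\mid\im B\ge n^{-D},\ \|B\|\le Cn^D\},
\]
and stop when the least eigenvalue of $y_t$ reaches $\frac14n^{-D}$. By
\eqref{ito}, $\Delta_t(B_t)$ is a martingale starting at $0$. By \eqref{qv}
with $Y=y_t$ and \eqref{ward}, its quadratic variation is at most
$2d\int\omega_t\,\rd t\le C\log n$. The exponential martingale inequality
gives $\sup_t|\Delta_t(B_t)|\prec1$. For any fixed $D'$, this holds
simultaneously for all starting points in an $n^{-D'}$-net of $\mathcal K$.

Now let $B_t$, $0\le t\le v$, be the solution with $B_v=b$, obtained
pathwise by solving backwards. It stays in $\mathcal K$. Let $B'_t$ start
at a point of the net closest to $B_0$, and put
$\phi_t=\|y_t^{-1/2}(B'_t-B_t)y_t^{-1/2}\|$. While $\phi_t\le\frac12$, each
of the two resolvents satisfies
\[
R(B_t')-R(B_t)=R(B_t)y_t^{1/2}Ay_t^{1/2}R(B_t)\quad\text{with}\quad
\|A\|\le2\phi_t.
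\]
By \eqref{cs} and \eqref{ward},
$\|y_t^{-1/2}(\dot B'_t-\dot B_t)y_t^{-1/2}\|\le2\omega_t\phi_t$. The
variation of $y_t$ contributes at most $\omega_t\phi_t$ to the upper
derivative of $\phi_t$. Gronwall's lemma yields
$\phi_t\le\phi_0(\det y_0/\det y_t)^3\le n^{C-D'}$, with $C$ independent of
$D'$. For large $D'$, therefore, $B'$ is not stopped before time $v$. Since
$\|\nabla\Delta_v\|\le Cn^{1+D}$ near $b$, we also get
$|\Delta_v(B'_v)-\Delta_v(b)|\le1$.

(ii) For the matrices $\hat a_i$ from the proof of Lemma~\ref{subord}, the
definitions give $\re\Delta_v(\hat b)=2\re\Delta_v(b)$. On the given event,
this differs by $O(1)$ from $\re\Delta_v(\hat b+\ri n^{-D-1})$, and (i)
applies.
\end{proof}

\begin{proposition}\label{pencil}
There are functions $\mu_j\colon\HH\to M_d$, independent of $n$, with the
following property. Fix $C_0,\eps_0,\eps>0$ and $k$ in $\N$. Suppose that
$\eta,\beta\in(0,1]$ and
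\[
\|b\|\le C_0,\quad\im b\ge\eta,\quad
\inf_{0\le\lambda\le1}\beta(b+\ri\lambda)\ge\beta,\quad
J:=\frac1{\eta\beta}\le n^{1-\eps_0}.
\]
Then
\[
\Big\|\E\{m^n_1(b)\}-m_1(b)-\sum_{j=0}^{k-1}\frac{\mu_j(b)}{n^{j+1}}\Big\|
\le\frac{Cn^\eps}{n\eta}\Big(\frac Jn\Big)^k.
\]
\end{proposition}

\begin{proof}
{\sf Step I: Weights.} In the notation of Section~\ref{sec dyson}, put
\[
Z=\CS(\rho)+\beta\Theta,\qquad
Y_v=\im b+(1-v)Z=\im b_v+(1-v)\beta\Theta.
\]
Since $c\eta\le\rho\le1/\eta$ and $\|m^{-1}\|\le C/\eta$, we have
$\eta\le Y_v\le C/\eta$. Here $\eta\ge1/n$. For $R=R_v(b_v)$,
Lemma~\ref{free bound} and \eqref{ward} give
\begin{equation}\label{weights}
\|Y_v^{1/2}RY_v^{1/2}\|\le C,\qquad\CS\sE[R^*Y_vR+RY_vR^*]\le CZ.
\end{equation}
The mixed terms in the first bound are controlled by
$\|(\im b_v)^{1/2}R\,\Theta^{1/2}\|^2\le\|\Theta^{1/2}R\,\Theta^{1/2}\|$
and the same inequality for $R^*$. Put
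$\Xi_v=\max_i\|Y_v^{-1/2}a_iY_v^{-1/2}\|$. Since $\pm a_i\le C\Theta$, we
have $\Xi_v\le C/(\eta+(1-v)\beta)$. Thus
\begin{equation}\label{integrals}
\int_0^1\Xi_v^2\,\rd v\le CJ,\qquad
\int_0^1\Tr(Y_v^{-1}Z)\,\rd v=\log\frac{\det Y_0}{\det Y_1}\le C\log(2n).
\end{equation}

A \emph{centre} $\mathbf b_v$ is a direct sum of a fixed finite number of
copies of $b_v$ and $b_v^*$. On matrices of that size we use the
corresponding direct sums of copies of $a_i$, $Y_v$ and $Z$, without change
of notation. Then \eqref{weights} holds at every centre. Near a centre we
use the coordinate $A$ given by $B=\mathbf b_v+Y_v^{1/2}AY_v^{1/2}$.

For $v'\le v$ let $\Psi_{v',v}(B)=B-(v-v')\CS(m_v(B))$. This map sends
$\mathbf b_v$ to $\mathbf b_{v'}$. For $\|A\|\le c$ and
$R=R_v(\mathbf b_v)$ we have $R_v(B)-R=RY_v^{1/2}A'Y_v^{1/2}R$ with
$\|A'\|\le2\|A\|$. Moreover $Y_v+(v-v')Z=Y_{v'}$. So \eqref{cs} and
\eqref{weights} show that, in the coordinates at times $v$ and $v'$,
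\begin{equation}\label{transport}
\|\Psi_{v',v}(A)\|\le C\|A\|,\qquad(\|A\|\le c).
\end{equation}

{\sf Step II: Equations for the moments.} For $B_1,\dots,B_l$ near centres,
put
\[
U_l(v;B_1,\dots,B_l)=\E\{\Delta_v(B_1)\cdots\Delta_v(B_l)\},\qquad U_0=1.
\]
These are holomorphic germs, since $\|R^n_v(\mathbf b_v)\|\le1/\eta$. By
Lemma~\ref{subord}, the curves $v'\mapsto\Psi_{v',v}(B)$ solve
$\dot B=\CS(m_{v'}(B))$. By \eqref{ito}, the drift of $\Delta$ along them
is $-\frac1{2n}Q(\nabla\Delta)$. In terms of matrix units $e_{pq}$ and
directional derivatives,
\begin{equation}\label{Q}
Q(\nabla\Delta)=\sum_{i,p,q}(\partial_{a_ie_{pq}}\Delta)
(\partial_{a_ie_{qp}}\Delta).
\end{equation}
The covariation of $\Delta_v(B)$ and $\Delta_v(B')$ has density
\begin{equation}\label{cov}
\sum_i\tr(K_i(B)K_i(B'))=\Gamma_v(B,B')
-\frac1n\sum_{i,p,q}\partial_{a_ie_{pq}}\partial_{a_ie_{qp}}
\Delta_v(B\oplus B').
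\end{equation}
Here $p$ runs over the indices of $B$ and $q$ over those of $B'$, and
$\Gamma_v$ is the left hand side formed with the free resolvent and $\tau$.
Indeed, $\partial_A\partial_{A'}\Tr\log(B-H)=-\Tr(R^nAR^nA')$, and the
analogous formula holds for $\Phi_v$. By \eqref{qv} and \eqref{weights},
\begin{equation}\label{Gamma}
|\Gamma_v(B,B')|\le C\Tr(Y_v^{-1}Z)
\end{equation}
when both coordinates have norm at most $c$. It\^o's product rule now gives
\begin{equation}\label{hier}
U_l=\mathcal I\big[\Gamma U_{l-2}+n^{-1}(\CD_-U_{l-1}+\CD_+U_{l+1})\big],
\qquad(l\ge1).
\end{equation}
In this formula $(\mathcal IF)(v)=\int_0^vF(v')\circ\Psi_{v',v}\,\rd v'$,
with $\Psi$ applied to each variable. The terms $\Gamma U_{l-2}$ and
$\CD_-U_{l-1}$ are the contributions of the two parts of \eqref{cov},
summed over pairs of variables, and they are absent if $l=1$. The term
$\CD_+U_{l+1}$ is the contribution of the drifts. So $\CD_\pm$ are second
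order differential operators, followed by restriction to direct sums or to
a diagonal. None of these operators depends on $n$.

Put $U_{0,0}=1$, $U_{0,j}=0$ for $j\ge1$, and $U_{l,-1}=0$. Define germs
independent of $n$ by
\begin{equation}\label{rec}
U_{l,j}=\mathcal I\big[\Gamma U_{l-2,j}+\CD_-U_{l-1,j-1}
+\CD_+U_{l+1,j-1}\big],\qquad(l\ge1,\ j\ge0).
\end{equation}
The remainders $E_{l,j}=n^j(U_l-\sum_{i<j}n^{-i}U_{l,i})$ satisfy
$E_{l,0}=U_l$. For $j\ge1$ they satisfy $E_{0,j}=0$ and, by \eqref{hier},
the same recursion \eqref{rec}. We put $\mu_j(b)=\nabla U_{1,j}(1;b)$.

{\sf Step III: Conditional estimates.} Let $1\le K\le n$. We write
$F=O_K(M)$ if every derivative at $0$ of $A\mapsto F(A/K)$, including the
one of order zero, is $O(n^\delta M)$ for every $\delta>0$. The constants
may depend on the order, on $\delta$ and on the number of blocks. By
\eqref{transport} and Cauchy's estimates, composition with $\Psi_{v',v}$
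preserves such bounds. The sums in \eqref{Q} and \eqref{cov} are unchanged
if each matrix unit $e_{pq}$ is replaced by $Y_v^{-1/2}e_{pq}Y_v^{1/2}$.
The directions of differentiation then have norm at most $\Xi_v$ in the
coordinate $A$. Thus $\CD_\pm$ costs a factor $K^2\Xi_v^2$. By
\eqref{integrals} and \eqref{Gamma}, $\mathcal I\CD_\pm$ costs a factor
$K^2J$, and $\mathcal I\Gamma$ costs only a logarithm. Induction on $j$,
and for fixed $j$ on $l$, gives
\begin{equation}\label{coef}
U_{l,j}=O_1(J^j).
\end{equation}

Put $T_v=Y_v^{1/2}R^n_v(b_v)Y_v^{1/2}$, and assume for the moment that
\begin{equation}\label{hyp}
\|T_v\|\le K\quad\text{with high probability, uniformly in $v$.}
\end{equation}
On this event, $\Delta_v$ continues holomorphically to the ball
$\|A\|\le c/K$ around any centre, and its gradient there is bounded by a
power of $n$. Lemma~\ref{apriori}(ii), applied on a net, gives
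$\sup|\re\Delta_v|\prec1$ on this ball. Lemma~\ref{apriori}(i) gives
$\Delta_v(\mathbf b_v)\prec1$. By the Borel--Carath\'eodory inequality, all
derivatives at $0$ of $A\mapsto\Delta_v(A/K)$ are $\prec1$. Their moments
are bounded by powers of $n$, so the exceptional events are negligible.
Hence $U_l=O_K(1)$, and the same induction gives
\begin{equation}\label{rem}
E_{l,j}=O_K\big((K^2J)^j\big).
\end{equation}

{\sf Step IV: The bound \eqref{hyp} improves itself.} Assume \eqref{hyp}
with $K=n^{\eps_0/4}$. By \eqref{coef} and \eqref{rem}, a derivative of
order $2l$ of $\E\{\Delta_v\}$ in the coordinate $A$ is
$O(n^\delta(1+K^{2l}n^{-j\eps_0/2}))$ for every $j$. Taking $j$ large, we
see that it is $O(n^\delta)$. At the centre $b_v\oplus b_v^*$ and in the
direction $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the
derivative of order $2l$ of $\Tr\log(B-H_v)$ is
$-2(2l-1)!\Tr((T_vT_v^*)^l)$. That of $n\Phi_v$ is $O(n)$ by
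\eqref{weights}. Hence $\E\{\|T_v\|^{2l}\}\le C_ln$ for every $l$, and so
$\|T_v\|\prec1$.

{\sf Step V: Proof of \eqref{hyp}.} Steps I--IV apply, with the same $\eta$
and $\beta$, to each point $b+\ri(\lambda-\eta)$ with $\eta\le\lambda\le1$.
For $\lambda=1$ we have $Y_v\le C$ and $\|R^n_v(b_v)\|\le1$, so
$\|T_v\|\le C$.

Suppose that $\|T_v\|\prec1$ at $\lambda$, and replace $\lambda$ by
$\lambda/K_0\ge\eta$, where $1\le K_0\le n^{\eps_0/10}$. Let $F$ be an
operator-valued holomorphic function on the upper half-plane with
$\im F\ge0$. The Schwarz--Pick lemma, applied to quadratic forms, shows
that
\[
K_0^{-1}\im F(\ri\lambda)\le\im F(\ri\lambda/K_0)\le K_0\im F(\ri\lambda),
\qquad\|F(\ri\lambda/K_0)\|\le2K_0\|F(\ri\lambda)\|.
\]
Along the family of points $b-\ri\eta+\zeta$, this applies to $b_v$,
$m^{-1}$ and $-m$, and to $-Y^{1/2}R^n_v(b_v)Y^{1/2}$ for any fixed $Y>0$.
The geometric mean is monotone, so $\Theta$ and $Y_v$ grow by a factor of
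at most $K_0$. Hence $\|T_v\|$ grows by a factor of at most $2K_0^2$. Thus
\eqref{hyp} holds at $\lambda/K_0$ with $K=n^{\eps_0/4}$, and Step~IV gives
$\|T_v\|\prec1$ there.

After a bounded number of such steps we arrive at $\lambda=\eta$.
Therefore \eqref{rem} holds at $b$ with $K$ an arbitrarily small power of
$n$. Since $\nabla U_1(1;b)=n(\E\{m^n_1(b)\}-m_1(b))$ and $Y_1\ge\eta$, the
bound on the first derivatives of $E_{1,k}$ is the assertion.
\end{proof}

\section{Local asymptotic expansion for the Cauchy transform}

We return to the polynomial $P$ and its linearization, for which
$G_n(z)=d_0^{-1}\Tr(e\,\E\{m^n_1(b(z))\})$. The point $b(z)$ lies on the
boundary of $\HH$, and we shall reach it by extrapolation. Recall that
$\max_i\|X_i^{(n)}\|\le3$ outside an event of exponentially small
probability, and that these norms have bounded moments.

\begin{theorem}\label{thm local}
Let $\Sigma$ and $\kappa=\kappa(z)$ be as in Definition~\ref{def sigma}.
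Fix a compact interval $I$, $\theta\ge1$ and $\eps>0$. Then \eqref{local}
holds for all $n$ in $\N$ and all $z=x+\ri\eta$ with $x\in I$ and
$0<\eta\le1$. Moreover, for each $j\ge1$,
\begin{equation}\label{alpha}
|\alpha_j(g_z)|\le C_j\,\eta^{-\eps}\sqrt\kappa\,(\eta\sqrt\kappa)^{-2j}.
\end{equation}
\end{theorem}

\begin{proof}
{\sf Step I.} We begin with $\theta=1$. If $\eta^\eps\le1/n$, the trivial
bound $2/\eta$ suffices. Otherwise take $D$ large. By
Lemma~\ref{apriori}(i), $\E\{\Delta_1(b(z')+\ri n^{-D})\}=O(n^\eps)$ for
$|z'-z|\le\eta/2$. Cauchy's estimate in $z'$ shows that
$\Tr(e(\E\{m^n_1\}-m_1))$ is $O(n^{\eps-1}\eta^{-1})$ at
$b(z)+\ri n^{-D}$. By \eqref{lin}, removing $\ri n^{-D}$ causes a
negligible error.

{\sf Step II.} Fix $\eps_1>0$ and $k$ in $\N$. We prove \eqref{local} for
$\theta=2k$, assuming that $n\eta\sqrt\kappa\ge n^{\eps_1}$. For bounded
$n$ this assumption bounds $\eta$ from below, so we may take $n$ large. Let
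$\delta>0$ be small, let $N\ge n$, and put
\[
\eta'=N^{-\delta}\eta,\qquad
\mathcal E_N=N^{4k\delta}\sqrt\kappa\,(N\eta\sqrt\kappa)^{-2k}.
\]
Choose an integer $q\ge2k/\delta$, and let $N\le n'\le4kN$. When
$\max_i\|X_i^{(n')}\|\le3$, the function
$\zeta\mapsto m^{n'}_1(b(z)+\zeta)$ is holomorphic and bounded by $C/\eta$
for $|\zeta|\le c\eta$, by \eqref{lin}. Its $q$'th finite difference with
step $\ri\eta'$ is then $O(\eta^{-1}N^{-q\delta})$. Hence
\begin{equation}\label{extra}
G_{n'}(z)=\frac1{d_0}\sum_{l=1}^q(-1)^{l-1}\binom ql
\Tr\big(e\,\E\{m^{n'}_1(b(z)+\ri l\eta')\}\big)+O(\mathcal E_N).
\end{equation}

For $1\le l\le q$ and $0\le\lambda\le1$, consider
$y=\eta e+l\eta'+\lambda$. If $\|y\|\le c\kappa(x)$, we use
Proposition~\ref{key}. Otherwise $y\ge cN^{-\delta}\kappa(z)$, and we use
\eqref{easy}. In both cases
\[
\beta(b(x)+\ri y)\ge cN^{-\delta/2}\sqrt{\kappa(z)}.
\]
For small $\delta$, Proposition~\ref{pencil} therefore applies to every
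term in \eqref{extra}, with $J\le CN^{3\delta/2}/(\eta\sqrt\kappa)$ and
with $2k-1$ in place of $k$. We obtain numbers $c_j(N)$, independent of
$n'$, such that
\[
G_{n'}(z)=\sum_{j=0}^{2k-1}c_j(N)(n')^{-j}+O(\mathcal E_N),
\qquad(N\le n'\le4kN).
\]
Compare the formulas for $N$ and $2N$ at $n'=2N,4N,\dots,4kN$. Inverting a
fixed Vandermonde matrix gives $|c_j(2N)-c_j(N)|\le CN^j\mathcal E_N$. If
$4k\delta<1$, these bounds decrease geometrically along
$N=n,2n,4n,\dots$. So the $c_j(N)$ have limits $c_j$, and
$G_N(z)=\sum_{j<2k}c_jN^{-j}+O(\mathcal E_N)$ along this sequence. Letting
$N\to\infty$ with $z$ fixed, we see from \eqref{known} that
$c_{2j}=\alpha_j(g_z)$ and $c_{2j+1}=0$. The case $N=n$ is the desired
bound.

{\sf Step III.} For $n=\lceil\eta^{-2}\rceil$ we have
$n\eta\sqrt\kappa\ge n^{1/4}$, because $\kappa\ge\eta$. Subtracting the
bounds of Step~II for $k=j$ and $k=j+1$ gives \eqref{alpha}.

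Finally let $2k-2<\theta\le2k$ and $M=n\eta\sqrt\kappa$. If
$M\ge n^{\eps_1}$, then \eqref{local} follows from Step~II. Otherwise,
Step~I and \eqref{alpha} bound its left hand side by
\[
C(n/\eta)^{\eps/2}\sqrt\kappa\Big(M^{-1}+\sum_{j=1}^{k-1}M^{-2j}\Big)
\le C(n/\eta)^{\eps/2}n^{\eps_1\theta}\sqrt\kappa\,M^{-\theta}.
\]
It remains to take $\eps_1=\eps/(2\theta)$.
\end{proof}

\section{Asymptotic expansion for test functions of finite smoothness}

We pass from Cauchy transforms to test functions by the standard device of
almost analytic extension. Let $g$ be smooth and supported in a fixed
compact interval. Let $\phi_0\in C_c^\infty(\R)$ equal $1$ near $0$, and
let $\phi_1\in C_c^\infty(\{|\im z|<1\})$ equal $1$ near the interval. With
$D=-\ri\,\rd/\rd x$, put
\[
\tilde g(x+\ri\eta)=\phi_1(x+\ri\eta)\,
[{\rm e}^{-\eta D}\phi_0(\eta D)g](x).
\]
Applying $\bar\partial$ to the second factor gives $\eta^{-1}\psi(\eta D)g$
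with $\psi\in C_c^\infty(\R\setminus\{0\})$. The term containing
$\bar\partial\phi_1$ vanishes to infinite order in $\eta$, since the
convolution kernels decay rapidly. The usual Littlewood--Paley bound thus
yields
\[
\|\bar\partial\tilde g(\cdot+\ri\eta)\|_{L^p}\le C|\eta|^{s-1}\|g\|_{s,p}.
\]
If $\nu$ is a finite measure plus a compactly supported distribution, then
$\nu(g)=-\frac1\pi\int\bar\partial\tilde g(z)\,\nu(g_z)\,\rd^2z$. For real
$\nu$, H\"older's inequality gives
\begin{equation}\label{hs}
|\nu(g)|\le C\|g\|_{s,p}\int_0^1\eta^{s-1}
\big\|x\mapsto\nu(g_{x+\ri\eta})\big\|_{L^{p'}(I)}\,\rd\eta,
\end{equation}
where $\frac1p+\frac1{p'}=1$ and $I$ is a suitable compact interval.

\begin{theorem}\label{thm main}
Let $P$ be any selfadjoint polynomial with matrix coefficients. Let
$1\le p\le\infty$, $\theta\ge1$ and
\[
s>\max\Big\{\theta,\ \frac32(\theta-1)+\frac1p\Big\}.
\]
Then the distributions $\alpha_j$ with $2j\le\theta$ extend to bounded
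functionals on $W^{s,p}(\R)$, and there is a constant $C=C(P,\theta,s,p)$
such that
\[
\Big|\E\{\tr g(P_n)\}-\sum_{0\le2j<\theta}\frac{\alpha_j(g)}{n^{2j}}\Big|
\le\frac{C}{n^{\theta}}\|g\|_{s,p},\qquad(n\in\N,\ g\in W^{s,p}(\R)).
\]
\end{theorem}

\begin{proof}
Since $s>\frac1p$, the function $g$ is bounded and uniformly continuous.
The norm $\|P_n\|$ is bounded outside an event of exponentially small
probability, and the $\alpha_j$ have compact support. After multiplying by
a cut-off function, we may thus assume that $g$ is supported in a fixed
interval. Mollifications of $g$ converge uniformly, and in $W^{s',p}$ for
every $s'<s$. As the condition on $s$ is open, it suffices to prove the
estimates for smooth $g$. The extensions of the $\alpha_j$ are then defined
by this approximation.

Because $\Sigma$ is finite,
\[
\big\|\kappa(\cdot+\ri\eta)^{-(\theta-1)/2}\big\|_{L^{p'}(I)}
\le C\eta^{-\eps}\max\big\{1,\ \eta^{1/p'-(\theta-1)/2}\big\}.
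\]
Let $s(\theta)$ be the maximum in the statement. By
Theorem~\ref{thm local} and \eqref{hs}, the remainder is at most
\[
Cn^{\eps-\theta}\|g\|_{s,p}\int_0^1\eta^{s-s(\theta)-1-2\eps}\,\rd\eta,
\]
and the integral is finite for small $\eps$. In the same way, \eqref{alpha}
gives $|\alpha_j(g)|\le C\|g\|_{s,p}$ for $2\le2j\le\theta$, while
$\alpha_0$ is a probability measure. To remove the factor $n^\eps$, we
apply the estimate with $\theta+\eps$ in place of $\theta$. For small
$\eps$ this adds at most the term with $2j=\theta$, which is
$O(n^{-\theta}\|g\|_{s,p})$.
\end{proof}

In the two remaining propositions $P_n=X_n$ is a single
$\GUE(n,\frac1n)$ matrix, with mean spectral density $h_n$. We use the
formula of Haagerup and Thorbj{\o}rnsen \cite[Section~4]{ht2}
\begin{equation}\label{HT}
\alpha_k(g_z)=\sum_{l=2k}^{3k-1}C_{k,l}(z^2-4)^{-l-1/2},
\qquad(k\ge1),
\end{equation}
in which all the constants $C_{k,l}$ are positive. In particular
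$\alpha_k$ is supported in $[-2,2]$.

\begin{proposition}\label{sharp}
Suppose that \eqref{main} holds for $P_n=X_n$ and all $g$ in
$C_c^\infty(\R)$. Then $s\ge\frac32(\theta-1)+\frac1p$. If $\theta=2k$ with
$k$ in $\N$, and $p\in\{2,\infty\}$, then the inequality is strict.
\end{proposition}

\begin{proof}
Let $\phi\ge0$ be a non-zero smooth function supported in $(1,2)$, and put
$g(x)=\phi(n^{2/3}(x-2))$. All the $\alpha_j(g)$ vanish, and
$\|g\|_{s,p}\le Cn^{\frac23(s-\frac1p)}$. The functions
$n^{1/3}h_n(2+n^{-2/3}x)$ converge locally uniformly to
$\int_x^\infty{\rm Ai}(t)^2\,\rd t>0$ (see \cite[Section~3.7]{agz}). Hence
$\E\{\tr g(X_n)\}\ge c/n$ for large $n$, and \eqref{main} forces
$\frac23(s-\frac1p)\ge\theta-1$.

Now let $\theta=2k$ and $s=3k-\frac32+\frac1p$. Multiplying \eqref{main} by
$n^{2k}$ and letting $n\to\infty$ gives $|\alpha_k(g)|\le C\|g\|_{s,p}$. By
\eqref{HT} and Stieltjes inversion, $\alpha_k$ has a density on $(-2,2)$
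which is asymptotic to a non-zero multiple of $(2-x)^{1/2-3k}$ as $x\to2$.
Consider
\[
g(x)=\sum_{l=1}^N4^{-l(3k-3/2)}\phi\big(4^l(2-x)\big).
\]
The terms have separated supports, so $\|g\|_{s,p}\le CN^{1/p}$ for $p=2$
and for $p=\infty$. On the other hand $|\alpha_k(g)|\ge cN$ for large $N$.
This is a contradiction.
\end{proof}

Theorem~\ref{thm main} and Proposition~\ref{sharp} together give the two
equivalences stated in the introduction. For a single matrix we can also
settle the rest of the H\"older scale.

\begin{proposition}\label{single}
For $P_n=X_n$ and $p=\infty$, the inequality \eqref{main} holds for all
$\theta\ge1$ and all $s>\frac32(\theta-1)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm main} we may assume that $\theta<3$. Lowering $s$ if
necessary, we may assume that $s<3$ and $s\ne\frac32$. Let $h_\infty$ be
the semicircle density. G\"otze and Tikhomirov \cite{gt} proved that
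$|h_n(x)-h_\infty(x)|\le C/(n(4-x^2))$ for $|x|\le2-Cn^{-2/3}$. Both are
probability densities, and $h_\infty$ has mass $O(1/n)$ outside this
interval. Hence $\|h_n-h_\infty\|_{L^1}\le Cn^{-1}\log(2n)$. Also,
\eqref{HT} and \eqref{hs} show that $\alpha_1$ is bounded on
$C^{3/2+\eps}$ for every $\eps>0$.

Let $\|g\|_{s,\infty}=1$. Convolving at scale $n^{-2/3}$ with a kernel
whose first and second moments vanish, we write $g=g_0+g_1$, where
\[
\|g_0\|_{s',\infty}\le Cn^{\frac23(s'-s)}\quad(s'>s),\qquad
\|g_1\|_{s',\infty}\le Cn^{\frac23(s'-s)}\quad(0\le s'<s).
\]
Put $\mathcal E=n^{-1-\frac23s+\eps}$. The $L^1$ bound, and
Theorem~\ref{thm main} with $\theta=3$ and smoothness $3+\eps$, give
respectively
\[
\E\{\tr g_1(X_n)\}=\alpha_0(g_1)+O(\mathcal E),\qquad
\E\{\tr g_0(X_n)\}=\alpha_0(g_0)+\frac{\alpha_1(g_0)}{n^2}+O(\mathcal E).
\]
If $s<\frac32$, then $n^{-2}\alpha_1(g_0)=O(\mathcal E)$. If $s>\frac32$,
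then $n^{-2}\alpha_1(g_1)=O(\mathcal E)$ and $\alpha_1(g)=O(1)$. Since
$\mathcal E\le n^{-\theta}$ for small $\eps$, \eqref{main} follows in both
cases.
\end{proof}

\end{document}
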